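\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mcl}{\mathcal{L}}
\newcommand{\mcn}{\mathcal{N}}
\newcommand{\mcp}{\mathcal{P}}
\newcommand{\rmO}{\mathcal{O}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cps}{c_{\mathrm{ps}}}
\newcommand{\cpm}{c_{\mathrm{pm}}}
\newcommand{\mupm}{\mu_{\mathrm{pm}}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\begin{center}
{\Large\bfseries An elementary proof of the pushed-to-pulled transition\\[3pt]
in a logistic Keller-Segel model with chemorepulsion}\\[0.15in]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Avery, Holzer, and Scheel located the boundary between pushed and pulled invasion in a
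logistic Keller-Segel model with short-range chemorepulsion. We give a short proof of their
theorem from two observations. First, the coefficient of the slowly decaying tail of a front
is an explicit quadratic form in the chemical concentration. This identity yields the pushed
speed, the transition curve, their expansions, and the genericity of the transition. Second,
the linearization about a monotone front obeys a maximum principle, which excludes all
unstable eigenvalues at once. No slow manifolds, far-field/core decompositions, or Evans
functions are needed.
\end{abstract}

\section{Introduction}

A population $u$ that diffuses, grows logistically, and moves away from a chemical $v$ of its
own making can be described by
\[
u_t=u_{xx}+\chi(uv_x)_x+u(1-u),\qquad 0=\sigma v_{xx}+u-v,\qquad \chi,\sigma>0 .
\]
Measuring length in units of $\sqrt\chi$ and setting $d=1/\chi$, $\delta^2=\sigma/\chi$ gives
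\begin{equation}\label{e:main}
u_t=du_{xx}+(uv_x)_x+u(1-u),\qquad 0=\delta^2v_{xx}+u-v .
\end{equation}
The linearization at $u=0$ predicts invasion at speed $2\sqrt d$, and one wants to know when
repulsion makes the invasion faster. At $\delta=0$ we have $v=u$, and \eqref{e:main} is a
porous medium equation with minimal front speed \cite{KSI,HR}
\[
\cpm(d)=\begin{cases}\frac1{\sqrt2}+\sqrt2\,d,& d<\frac12,\\[2pt] 2\sqrt d,& d\ge\frac12.\end{cases}
\]
Griette, Henderson, and Turanova \cite{GHT} showed that $\cpm$ is an asymptotic lower bound
for front speeds as $\delta\to0$. Avery, Holzer, and Scheel \cite{AHS} then determined the
marginally stable fronts for small $\delta$. We reprove their theorem here; our $d$ is their
$d_1$. Later work treats monotonicity and stability of sufficiently fast fronts \cite{Shen}
and nonlinear stability of critical fronts under weak chemotaxis \cite{IY}. We know of no
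other proof of the result in \cite{AHS}.

\paragraph{Front selection criteria.}
Let $\omega_\beta=1+e^{\beta x}$, $H^k_\beta=\{u:\omega_\beta u\in H^k(\R)\}$, and
$L^2_\beta=H^0_\beta$. We solve the second equation of \eqref{e:main} by $v=K_\delta u$, where
\[
K_\delta u(x)=\frac12\int_\R e^{-|y|}u(x-\delta y)\dd y,\qquad \delta\in\R .
\]
A \emph{front} with speed $c$ is a solution of
\begin{equation}\label{e:tw}
F(U):=dU''+cU'+(UV')'+U-U^2=0,\qquad V=K_\delta U,
\end{equation}
with $U(-\infty)=1$, $U(\infty)=0$, and $U'\in H^k_\gamma$ for some $\gamma>0$ and all $k$.
The linearization
\[
\mcl u=du''+cu'+\big(uV'+U(K_\delta u)'\big)'+(1-2U)u
\]
satisfies $\mcl U'=0$. Its \emph{essential spectrum} on $L^2_\beta$ consists of those
$\lambda$ for which $\mcl-\lambda:H^2_\beta\to L^2_\beta$ is not Fredholm of index $0$. We
parametrize speeds $c\ge2\sqrt d$ by a decay rate $\mu>0$:
\begin{equation}\label{e:P}
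c=d\mu+\frac1\mu,\qquad \eta=\frac1{d\mu},\qquad
P(\nu):=d\nu^2+c\nu+1=d(\nu+\mu)(\nu+\eta).
\end{equation}
As in \cite{AHS}, a front is called \emph{selected} if it is marginally spectrally stable
\cite{vS,AS}; convergence of solutions of \eqref{e:main} to the front is not part of the
claim. The precise notions are as follows.
\begin{itemize}
\item A front is \emph{pulled} if $\mu=\eta$, that is $c=2\sqrt d$, if
$U=(ax+b+o(1))e^{-\mu x}$ as $x\to\infty$ with $a>0$, and if the following holds on $L^2_\mu$.
The spectrum in $\{\Re\lambda\ge0\}$ is $\{0\}$, this point lies in the essential spectrum,
and $\mcl u=0$ has no solution $u\neq0$ with $\omega_\mu u$ bounded.
\item A front is \emph{pushed} if $\mu<\eta$, if $U\sim be^{-\eta x}$ as $x\to\infty$ with
$b>0$, and if the following holds on $L^2_\beta$ for each $\beta\in(\mu,\eta)$. The essential
spectrum lies to the left of the imaginary axis, at positive distance from it, and the
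spectrum in $\{\Re\lambda\ge0\}$ consists of the algebraically simple eigenvalue $0$.
\end{itemize}
For fixed $\delta$, a \emph{generic pushed-to-pulled transition} occurs at $d=d_*$ if the
hypotheses of \cite{AHS2} hold there. With $c=2\sqrt d$, they read:
\begin{itemize}
\item[(T1)] $(\lambda,\nu)=(0,-\mu)$ is a simple pinched double root of the dispersion
relation at $u=0$.
\item[(T2)] There is a front that converges exponentially at $-\infty$ and satisfies
$U=(b+\rmO(e^{-\theta x}))e^{-\mu x}$ at $+\infty$, with $b,\theta>0$.
\item[(T3)] $\mcl:H^2_\beta\to L^2_\beta$ is Fredholm with index $1$ and kernel spanned by
$U'$ for $\beta$ slightly below $\mu$, and with index $-1$ and trivial kernel for $\beta$
slightly above $\mu$. On $L^2_\mu$, the spectrum in $\{\Re\lambda\geq0\}$ is $\{0\}$.
\item[(T4)] The front continues smoothly in $d$ to fronts $U=(a(d)x+b(d)+o(1))e^{-x/\sqrt d}$
of speed $2\sqrt d$, and $a'(d_*)\ne0$.
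\end{itemize}

\paragraph{Main result.}
\begin{theorem}[Avery, Holzer, and Scheel \cite{AHS}]\label{t:main}
Let $J\subset(0,\infty)$ be a compact interval. There are $\bar\delta>0$ and a $C^\infty$
function $d_*:[0,\bar\delta)\to\R$ such that the following holds for $d\in J$ and
$0\le\delta<\bar\delta$.
\begin{itemize}
\item For $d>d_*(\delta)$ there is a pulled front, with speed $2\sqrt d$.
\item For $d<d_*(\delta)$ there is a pushed front, with speed
$\cps=\cpm(d)+c_{\mathrm{ps},2}\,\delta^2+\rmO(\delta^4)$, where
\begin{equation}\label{e:c2}
c_{\mathrm{ps},2}=\frac{18(1+d)^{2+2d}d^{-2d}-142d^2-126d-23}{4\sqrt2\,(1+2d)} .
\end{equation}
\item A generic pushed-to-pulled transition occurs at
\begin{equation}\label{e:d2}
d=d_*(\delta)=\frac12+\frac{268-243\log3}{16}\,\delta^2+\rmO(\delta^4).
\end{equation}
\item These fronts are positive and strictly decreasing, and depend continuously on
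$(d,\delta)$ in $C^\infty_{\mathrm{loc}}$.
\end{itemize}
\end{theorem}

Multiplying numerator and denominator in \eqref{e:c2} by $3(1+d)(1+2d)$ gives the expression
printed in \cite{AHS}, since $(1+d)(142d^2+126d+23)=(2d(71d+134)+149)d+23$.

\paragraph{Overview.}
The proof in \cite{AHS} reduces both the existence problem and the eigenvalue problem to slow
manifolds. It continues pushed, pulled, and transition fronts separately, relying on
\cite{AS,AHS2}, and finds \eqref{e:c2} and \eqref{e:d2} from two Melnikov computations. Small,
intermediate, and large eigenvalues each need their own argument. Our proof has three steps.
\begin{itemize}
\item[(i)] A front connects a saddle to a sink, so it persists for \emph{all} nearby speeds.
One contraction argument gives a smooth family of fronts, with no condition on their tails.
\item[(ii)] The slowly decaying part of the tail is proportional to
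$A=\int e^{\mu x}(U^2-(UV')')\dd x$. At $\delta=0$ this equals
$(1-\mu^2/2)\int e^{\mu x}U^2\dd x$. The simple zero at $\mu=\sqrt2$ gives the pushed fronts,
and the transition occurs where it meets $\mu=1/\sqrt d$. An exact formula for $A$ when
$\delta>0$ gives both expansions.
\item[(iii)] The nonlocal part of $\mcl$ has a positive kernel wherever $\delta|U'|<U$. For a
monotone front with $\delta c\le d$ this holds everywhere, and stability follows by comparison
with $-U'$.
\end{itemize}
Apart from textbook facts, we use only Palmer's theorem on Fredholm indices. No result of
\cite{AHS,AS,AHS2} is used.

Each step has precedents. In (i) we divide by the principal part of the operator, in the spirit
of the preconditioning in \cite{AG}. Exponential moments of the nonlinearity, as in (ii), were
used by Berestycki, Brunet, and Derrida to locate Fisher-KPP fronts \cite{BBD2}, and a
vanishing prefactor signals the pushed regime in their solvable model \cite{BBD1}. Comparison
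with the derivative of a monotone front is classical for order-preserving equations
\cite{Sat,VVV,BC}. The substitution $V''=(V-U)/\delta^2$ appears in \cite{GHT}, and bounds on
$U'/U$ enter the stability estimates of \cite{Shen}. What appears to be new is the identity
\eqref{e:identity}, together with the fact that $\mcl$ has a maximum principle although
\eqref{e:main} has no comparison principle.

\paragraph{Outline.}
Section~\ref{s:prelim} treats Fredholm properties and the limit $\delta=0$. Steps (i), (ii),
and (iii) occupy Sections~\ref{s:existence}, \ref{s:speeds}, and \ref{s:stability}.

\section{Preliminaries: essential spectrum and the $\delta=0$ limit}\label{s:prelim}

\subsection{Exponential weights and Fredholm properties}

Since $\omega_\beta(x+h)\le e^{\beta|h|}\omega_\beta(x)$, the operator $K_\delta$ is bounded
on $H^k_\beta$ for $|\delta|\beta<1$, and it inverts $1-\delta^2\partial_x^2$ there. Thus
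eliminating $v$ from the linearized system changes neither kernels nor Fredholm indices. For
$|\delta|\beta\le\frac12$, the definition of $K_\delta$ also gives a uniform bound and
\begin{equation}\label{e:K}
\|(K_\delta-1)f\|_{L^2_\beta}\le C|\delta|\,\|f\|_{H^1_\beta},\qquad
\|\omega_\beta K_\delta\omega_\beta^{-1}-K_\delta\|_{L^2\to L^2}\le C|\delta| .
\end{equation}
The map $\delta\mapsto K_\delta$ is even. Differentiation under the integral shows that it is
$C^n$ with values in the bounded operators $H^{k+n+1}_\beta\to H^k_\beta$.

\begin{lemma}[Fredholm index]\label{l:fredholm}
Let $U\ge-d/2$ be a front, $\beta>0$, $|\delta|\beta<1$, and $\Re\lambda>-1$. Then
$\mcl-\lambda:H^2_\beta\to L^2_\beta$ is Fredholm if and only if $P(\nu)=\lambda$ has no root
with $\Re\nu=-\beta$. Its index is then $1-n$, where $n$ counts the roots with
$\Re\nu>-\beta$. Moreover, $U$ converges exponentially at $-\infty$.
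\end{lemma}

\begin{proof}
Palmer's theorem \cite{Pal1,Pal2} (see also \cite{San}) concerns continuous matrices
$\mathbf A(x)$ with limits $\mathbf A_\pm$ at $\pm\infty$. It says that
$\partial_x-\mathbf A:H^1\to L^2$ is Fredholm exactly when both limits are hyperbolic, and
that the index is the number of unstable eigenvalues of $\mathbf A_-$ minus that of
$\mathbf A_+$. For $\delta\neq0$, write $\mcl u=\lambda u$ as a first-order system for
$(u,u',v,v')$, with $v=K_\delta u$. The eigenvalues of the limiting matrices are the roots
$\nu$ of the dispersion relations
\begin{equation}\label{e:disp}
D_+=(P(\nu)-\lambda)(1-\delta^2\nu^2),\qquad
D_-=(P(\nu)-2-\lambda)(1-\delta^2\nu^2)+\nu^2 ,
\end{equation}
and the weight shifts those at $+\infty$ by $\beta$. A root $\nu\in i\R$ of $D_-$ forces
$\Re\lambda\le-1$, so we may count the roots of $D_-$ at $\lambda=0$. There $D_-$ is negative
at $\nu=0$ and near $\pm\infty$, and positive at $\pm1/\delta$, so it has two roots of each
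sign. Since $D_+$ has $n+1$ roots with $\Re\nu>-\beta$, the index is $2-(n+1)$. For $\delta=0$
we use $(u,u')$, and both counts drop by one. Finally, the case $\lambda=0$ shows that $U=V=1$
is a hyperbolic equilibrium of the traveling wave ODE, which gives the last claim.
\end{proof}

\subsection{Fronts in the porous medium limit}

Let $\mupm(d)=\min\{\sqrt2,1/\sqrt d\}$. Under \eqref{e:P} this corresponds to $c=\cpm(d)$,
with $\mu\le\eta$.

\begin{lemma}[Fronts at $\delta=0$]\label{l:pm}
Let $\delta=0$ and $\mu=\mupm(d)$. There is exactly one front with $U(0)=\frac12$. It
satisfies $U'<0$, and $U'\in H^k_\gamma$ for all $k$ and all $0<\gamma<\mu$. If
$d\le\frac12$, then
\begin{equation}\label{e:explicit}
\sqrt2\,(d+U)U'=-U(1-U).
\end{equation}
\end{lemma}

\begin{proof}
The equation is $((d+U)U')'+cU'+U(1-U)=0$, and $(U,U')=(1,0)$ is a saddle. At a critical point
with $U>0$, the sign of $U''$ is that of $U-1$. Hence the branch of the unstable manifold with
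$U>1$ keeps increasing and is not a front. On the other branch, $U'<0$ as long as $U>0$. Along
it, the equation gives
\[
(e^{\mu x}E)'=\Big(1-\frac{\mu^2}2\Big)e^{\mu x}U^2\ge0,\qquad
E:=(d+U)U'+\frac U\mu-\frac\mu2U^2 .
\]
(The quantity $E$ is akin to the shape defect function of \cite{AHR}.) Integrating from
$-\infty$ shows that $E\ge0$, so $-\eta U\le U'<0$. The solution therefore exists globally,
stays positive, and decreases to an equilibrium, which must be $0$. The eigenvalues there are
$-\mu$ and $-\eta\leq-\mu$, which gives the decay. If $d\le\frac12$, then $\mu=\sqrt2$ and
$E\equiv0$, which is \eqref{e:explicit}.
\end{proof}

\section{Persistence of fronts for all nearby speeds}\label{s:existence}

We take $p=(d,\mu,\delta)$ as the parameter, with $c$ given by \eqref{e:P}, and write $F(U,p)$
and $\mcl[U,p]=D_UF(U,p)$. Fix $p_0=(d_0,\mupm(d_0),0)$, let $U_0$ be the front from
Lemma~\ref{l:pm}, and set $\gamma=\frac34\mupm(d_0)$. Then $\gamma<\mu<2\gamma$ for $p$ near
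$p_0$. Let $\|\cdot\|_k$ be the norm of $H^k_\gamma$, and let $X=\{w\in H^2_\gamma:w(0)=0\}$.
We split
\[
\mcl=M\partial_x^2+B,\qquad M=d+UK_\delta,\qquad Bw=(c+V')w'+U'K_\delta w'+(V''+1-2U)w .
\]
The perturbation is singular only through $M$, and $M$ is uniformly invertible.

\begin{lemma}[Principal part]\label{l:M}
There is a neighborhood of $p_0$ in which the following holds for all $k\geq0$. If
$U\in C^k_b(\R)$ and $-d/2\le U\le2$, then $M$ is invertible on $H^k_\gamma$, and $\|M^{-1}\|$
is bounded in terms of $k$ and $\|U\|_{C^k}$, uniformly in $p$.
\end{lemma}

\begin{proof}
The case $\delta=0$ is clear. For $\delta\ne0$ and $h=K_\delta f$, the equation $Mf=g$ is
equivalent to
\[
(d+U-d\delta^2\partial_x^2)h=g,\qquad f=(g-Uh)/d .
\]
The operator on the left is self-adjoint on $L^2$ and bounded below by $d/2$. So $M^{-1}$ is
uniformly bounded on $L^2$, and by \eqref{e:K} also on $L^2_\gamma$ for small $\delta$. If
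$g\in H^k_\gamma$, then $f=(g-UK_\delta f)/d\in H^k_\gamma$ because $K_\delta$ is smoothing.
The bound follows by induction on $k$ from $Mf'=g'-U'K_\delta f$.
\end{proof}

\begin{proposition}[Persistence of fronts]\label{p:existence}
For $p$ near $p_0$, equation \eqref{e:tw} has a unique solution $U_p$ with $U_p-U_0$ in a
fixed small ball of $X$. It is a front, it is even in $\delta$, and
$\mcl[U_p,p]:X\to L^2_\gamma$ is invertible. On one neighborhood of $p_0$, the maps
$p\mapsto U_p-U_0$ and $p\mapsto K_\delta U_p-U_0$ are $C^\infty$ into every $H^k_\gamma$.
\end{proposition}

\begin{proof}
\emph{Linear estimate.} A subscript $0$ denotes evaluation at $(U_0,p_0)$. By
Lemma~\ref{l:fredholm}, $\mcl_0:H^2_\gamma\to L^2_\gamma$ has index $1$. Its kernel is spanned
by $U_0'$, since the state at $-\infty$ is a saddle. As $U_0'(0)\neq0$, the restriction
$\mcl_0:X\to L^2_\gamma$ is invertible. Now
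\[
\mcl-MM_0^{-1}\mcl_0=(B-B_0)-(M-M_0)M_0^{-1}B_0 ,
\]
and $M_0^{-1}B_0:H^2_\gamma\to H^1_\gamma$ is bounded. By \eqref{e:K}, the right-hand side has
norm $\rmO(\|U-U_0\|_2+|p-p_0|)$ as a map $H^2_\gamma\to L^2_\gamma$. When this is small,
Lemma~\ref{l:M} shows that $\mcl[U,p]:X\to L^2_\gamma$ has a uniformly bounded inverse. Using
$w''=M^{-1}(\mcl w-Bw)$ inductively, we get
\begin{equation}\label{e:est}
\|\mcl[U,p]^{-1}f\|_{k+2}\le C_k\|f\|_k ,
\end{equation}
where $C_k$ depends only on $k$ and on a bound for $\|U-U_0\|_{k+2}$.

\emph{Existence.} For $U=U_0+w$ with $w\in X$, equation \eqref{e:tw} reads
\[
w=-\mcl[U_0,p]^{-1}\big(F(U_0,p)+(wK_\delta w')'-w^2\big).
\]
The quadratic terms come from uniformly bounded bilinear maps $X\times X\to L^2_\gamma$, and
$\|F(U_0,p)\|_0\to0$ as $p\to p_0$. So the right-hand side is a contraction on a fixed small
ball. Its fixed point is even in $\delta$ and tends to $0$ as $p\to p_0$. The identity
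$U''=-M^{-1}((c+K_\delta U')U'+U-U^2)$ and Lemma~\ref{l:M} then bound each $\|U_p-U_0\|_k$
inductively, uniformly in $p$.

\emph{Smoothness.} Since $F$ is quadratic in $U$,
\[
\mcl\big[\tfrac12(U_p+U_q),q\big](U_q-U_p)=F(U_p,p)-F(U_p,q)
=-\partial_pF(U_p,p)(q-p)+\rmO(|q-p|^2)
\]
in every $H^k_\gamma$. By \eqref{e:est}, $U_p-U_0$ is Lipschitz in $p$ in every $H^k_\gamma$.
Replacing the operator on the left by $\mcl_p:=\mcl[U_p,p]$ thus costs $\rmO(|q-p|^2)$, and so
$\partial_pU_p=-\mcl_p^{-1}\partial_pF(U_p,p)$.

Call a map $C^n$ if it is $C^n$ into every $H^k_\gamma$. If $U_p-U_0$ and $f_p$ are $C^n$,
then so is $g_p=\mcl_p^{-1}f_p$. Indeed, \eqref{e:est} and
$\mcl_q(g_q-g_p)=f_q-f_p-(\mcl_q-\mcl_p)g_p$ give continuity and, for $n\ge1$, the formula
$\partial_pg_p=\mcl_p^{-1}(\partial_pf_p-(\partial_p\mcl_p)g_p)$, so we can induct on $n$.
Hence if $U_p-U_0$ is $C^n$, then so is $\partial_pU_p$. This proves that $U_p-U_0$ is
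$C^\infty$, and $K_\delta U_p=U_p+\delta^2K_\delta U_p''$ gives the last claim.
\end{proof}

Enlarge $J$ so that $\frac12$ is an interior point, and let
$\Gamma=\{(d,\mupm(d),0):d\in J\}$. Two of the local families above agree at common points of
$\Gamma$, by Lemma~\ref{l:pm}. They then agree near those points, by local uniqueness in the
weaker of the two norms. Since $\Gamma$ is compact, they define a single family $U_p$ on a
neighborhood $\mcp\subset\R^3$ of $\Gamma$.

\section{Selected speeds and the pushed-to-pulled transition}\label{s:speeds}

\subsection{The coefficient in the leading edge}

For $p\in\mcp$ and $U=U_p$, define
\[
A(p)=\int_\R e^{\mu x}\big(U^2-(UV')'\big)\dd x,\qquad
I_j(p)=\int_\R e^{\mu x}(\partial_x^jV)^2\dd x .
\]
Locally we have $0<\mu<2\gamma$, so these integrals converge. By
Proposition~\ref{p:existence} they are smooth in $p$ and even in $\delta$.

\begin{lemma}[Leading edge asymptotics]\label{l:tail}
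Suppose that $\mu=\eta$, or that $\mu<\eta$ and $A=0$. Then there are $\theta>0$ and $b\in\R$
with $(A,b)\neq(0,0)$ such that
\begin{equation}\label{e:tail}
U(x)=\Big(\frac Ad\,x+b+\rmO(e^{-\theta x})\Big)e^{-\eta x},\qquad x\to\infty .
\end{equation}
This expansion may be differentiated.
\end{lemma}

\begin{proof}
By \eqref{e:tw} and \eqref{e:P}, the integrand of $A$ equals $e^{\mu x}P(\partial_x)U$, which
is the derivative of $de^{\mu x}(U'+\eta U)$. Hence
$A=\lim_{x\to\infty}de^{\mu x}(U'+\eta U)$. Next, $U$ solves the linear ODE
\begin{equation}\label{e:N}
\mcn y:=dy''+(c+V')y'+(1-U+V'')y=0 ,
\end{equation}
whose coefficients converge exponentially to those of $P(\partial_x)$. By standard asymptotic
integration \cite[Ch.~3, \S8]{CL}, it has a basis $y_1\sim e^{-\eta x}$ and
$y_2\sim e^{-\mu x}$, with $y_2\sim xe^{-\mu x}$ instead if $\mu=\eta$. The relative errors
are exponentially small, also for derivatives. Write $U=by_1+ay_2$, with $(a,b)\ne(0,0)$. Then
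$A=da(\eta-\mu)$ if $\mu<\eta$, and $A=da$ if $\mu=\eta$.
\end{proof}

\begin{lemma}[Exact formula for $A$]\label{l:identity}
For all $p\in\mcp$,
\begin{equation}\label{e:identity}
S(p):=\frac A{I_0}=1-\frac{\mu^2}2
+\delta^2\Big[\Big(2+\frac{\mu^2}2\Big)\frac{I_1}{I_0}-\mu^2\Big]+\delta^4\,\frac{I_2}{I_0}.
\end{equation}
\end{lemma}

\begin{proof}
From $U=V-\delta^2V''$ we obtain
\[
U^2=V^2-\delta^2(V^2)''+2\delta^2(V')^2+\delta^4(V'')^2,\qquad
(UV')'=\tfrac12\big(V^2-\delta^2(V')^2\big)'' .
\]
Multiply by $e^{\mu x}$, integrate, and use $\int e^{\mu x}f''\dd x=\mu^2\int e^{\mu x}f\dd x$.
\end{proof}

\subsection{The pushed and pulled branches}

We can now read off the parameters of the selected fronts. Let $R(d)$ be the value of
$I_1/I_0$ at $(d,\sqrt2,0)$. Fix $\varepsilon>0$ so small that $\mcp$ contains the arcs
\[
\{(d,\sqrt2,0):d\in J,\ d\le\tfrac12+\varepsilon\},\qquad
\{(d,1/\sqrt d,0):d\in J,\ d\ge\tfrac12-\varepsilon\}.
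\]
On the first arc, $S=0$ and $\partial_\mu S=-\sqrt2$. By the implicit function theorem, the
nearby zeros of $S$ form a smooth graph $\mu=m(d,\delta)$, even in $\delta$, and
\eqref{e:identity} gives
\begin{equation}\label{e:m}
m(d,\delta)=\sqrt2+\frac{3R(d)-2}{\sqrt2}\,\delta^2+\rmO(\delta^4).
\end{equation}
The function $d\mapsto d\,m(d,\delta)^2$ is $C^1$-close to $2d$. It therefore increases
through the value $1$ at a single point $d_*(\delta)$, which is smooth and even in $\delta$.
From $d_*=m(d_*,\delta)^{-2}$ we find
\begin{equation}\label{e:dstar}
d_*(\delta)=\tfrac12+\big(1-\tfrac32R(\tfrac12)\big)\delta^2+\rmO(\delta^4).
\end{equation}
Near the second arc, $d\mapsto S(d,1/\sqrt d,\delta)$ is $C^1$-close to $1-\frac1{2d}$. So it
has positive derivative, and it vanishes at $d_*(\delta)$. Set
\[
\mu_*(d,\delta)=\begin{cases}m(d,\delta),& d\le d_*(\delta),\\ 1/\sqrt d,& d\ge d_*(\delta).\end{cases}
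\]
This function is continuous, and $\mu_*(d,0)=\mupm(d)$. We call $U_p$ with
$p=(d,\mu_*(d,\delta),\delta)$ the \emph{critical front}. Since $\mu/\eta=d\mu^2$, we have
proved the following.

\begin{proposition}[Critical fronts]\label{p:critical}
For $d\in J$ and small $\delta\geq0$, the critical front satisfies
\begin{itemize}
\item $\mu<\eta$ and $A=0$ if $d<d_*(\delta)$;
\item $\mu=\eta$ and $A>0$ if $d>d_*(\delta)$;
\item $\mu=\eta$ and $A=0$ if $d=d_*(\delta)$, and at this point
$d\mapsto A(d,1/\sqrt d,\delta)$ has positive derivative.
\end{itemize}
\end{proposition}

\subsection{Expansions}

\begin{lemma}[Speed and transition curve]\label{l:expansions}
The function $d_*$ satisfies \eqref{e:d2}. For $d<d_*(\delta)$, the critical front has speed
$\cps=\cpm(d)+c_{\mathrm{ps},2}\delta^2+\rmO(\delta^4)$, uniformly in $d\in J$, with
$c_{\mathrm{ps},2}$ given by \eqref{e:c2}.
\end{lemma}

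\begin{proof}
We compute $R(d)$ for $d<\frac12$. By \eqref{e:explicit}, $e^{\sqrt2x}$ is a constant multiple
of $(1-U)^{2+2d}U^{-2d}$. Substituting $s=U(x)$ gives
\[
R=\frac{\langle s(1-s)^3/(d+s)\rangle}{2\langle s(1-s)(d+s)\rangle},
\]
where $\langle\cdot\rangle$ is the average over $(0,1)$ with weight $((1-s)/s)^{2d}$. By
Euler's beta integral, this weight has mass $2\pi d/\sin(2\pi d)$, and
\[
\langle s\rangle=\frac{1-2d}2,\qquad \kappa:=\langle s(1-s)\rangle=\frac{1-4d^2}6,\qquad
\langle s(1-s)(d+s)\rangle=\frac{1+d}2\,\kappa .
\]
With $t=(1-s)/s$, $r=1+1/d$, and $\rho=r^{2d}$, we also have
\[
\int_0^1\Big(\frac{1-s}s\Big)^{2d}\frac{\mathrm ds}{d+s}
=\int_0^\infty t^{2d-1}\Big(\frac r{t+r}-\frac1{t+1}\Big)\dd t
=\frac{\pi(\rho-1)}{\sin(2\pi d)},
\]
so that $\langle1/(d+s)\rangle=(\rho-1)/(2d)$. Now use
\[
\frac{s(1-s)}{d+s}=1+d-s-\frac{d(1+d)}{d+s},\qquad
\frac{(1-s)^2}{d+s}=\frac{(1+d)^2}{d+s}-2(1+d)+(d+s).
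\]
The first identity gives $\langle s(1-s)/(d+s)\rangle=\frac12(2+5d-(1+d)\rho)$. The second,
multiplied by $s(1-s)$, then gives
\begin{equation}\label{e:R}
R(d)=\frac{3(1+d)\big(2+5d-(1+d)\rho\big)}{1-4d^2}-\frac32 .
\end{equation}
At $d=\frac12$ we have $\rho=3$ and $\partial_d\rho=6\log3-4$. Continuity of $R$ and
l'H\^opital's rule yield $R(\frac12)=\frac{81}8\log3-\frac{21}2$, and \eqref{e:dstar} becomes
\eqref{e:d2}.

By \eqref{e:m}, the speed $\cps=dm+1/m$ equals
\[
\frac1{\sqrt2}+\sqrt2\,d+\Big(d-\frac12\Big)\frac{3R(d)-2}{\sqrt2}\,\delta^2+\rmO(\delta^4).
\]
For $d<\frac12$, inserting \eqref{e:R} shows that the coefficient of $\delta^2$ is
\eqref{e:c2}. If $\frac12\le d<d_*(\delta)$, then $d-\frac12=\rmO(\delta^2)$. This coefficient
and \eqref{e:c2} both vanish at $d=\frac12$, so both are $\rmO(\delta^2)$. Also
$\frac1{\sqrt2}+\sqrt2\,d-2\sqrt d=\rmO((d-\frac12)^2)=\rmO(\delta^4)$. So the expansion holds
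in this range too.
\end{proof}

\begin{rmk}
Since $\cps-2\sqrt d=(1-m\sqrt d)^2/m$, the pushed speed leaves the linear speed quadratically
at $d_*(\delta)$, with a positive coefficient that is smooth in $\delta$.
\end{rmk}

\section{Marginal spectral stability --- proof of Theorem~\ref{t:main}}\label{s:stability}

\subsection{A maximum principle for the linearization}

\begin{lemma}[Maximum principle]\label{l:mp}
Let $U$ be a front, $\delta\geq0$, and $\delta|U'(x_0)|<U(x_0)$. Let $z\in C^2(\R)$ have at
most polynomial growth, with $z\ge0$ and $z(x_0)=0$. Then $\mcl z(x_0)\ge0$. If $\delta>0$ and
$z\not\equiv0$, the inequality is strict.
\end{lemma}

\begin{proof}
At $x_0$ we have $z=z'=0$ and $z''\ge0$, so $\mcl z=dz''+U(K_\delta z)''+U'(K_\delta z)'$
there. For $\delta=0$ this is $(d+U)z''\ge0$. For $\delta>0$, the operator $K_\delta$ is
convolution with $\frac1{2\delta}e^{-|x|/\delta}$, and $(K_\delta z)''=(K_\delta z-z)/\delta^2$.
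Therefore
\[
\mcl z(x_0)=dz''(x_0)+\frac1{2\delta^3}\int_\R e^{-|x_0-y|/\delta}
\big[U(x_0)-\delta U'(x_0)\operatorname{sgn}(x_0-y)\big]z(y)\dd y ,
\]
and the bracket is positive.
\end{proof}

In the leading edge we use the barrier $y_\beta=\sqrt x\,e^{-\beta x}$, familiar from Hardy's
inequality. It satisfies
\begin{equation}\label{e:barrier}
P(\partial_x)y_\beta=\Big(P(-\beta)+\frac{P'(-\beta)}{2x}-\frac d{4x^2}\Big)y_\beta .
\end{equation}
The last term dominates exponentially small errors, even when $-\beta$ is a double root of $P$.

\begin{lemma}[Monotonicity]\label{l:monotone}
For $d\in J$ and small $\delta\geq0$, the critical front satisfies $U'<0$ on $\R$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:pm} and compactness, it suffices to treat $\delta>0$ and $p$ near a point
$p_0\in\Gamma$. There $U$ and $V$ are close to $U_0$ in $C^2_b(\R)$, and
$|U|+|V'|+|V''|\le Ce^{-\gamma x}$ uniformly in $p$. Let $\beta=(\mu+\eta)/2$, so that
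$P(-\beta)\le0=P'(-\beta)$, and recall $\mcn$ from \eqref{e:N}. Using \eqref{e:barrier}, we
fix $L$ such that, for all these $p$,
\begin{align*}
&\mcn y_\beta<0\quad\text{and}\quad 1-U+V''>0 &&\text{on }[L,\infty),\\
&\delta|U'|<U\quad\text{and}\quad \mcl1=V''+1-2U<0 &&\text{on }(-\infty,-L].
\end{align*}
Taking $p$ closer to $p_0$, we also have $U>0>U'$ on $[-L,L]$.

On $[L,\infty)$, the function $h=U/y_\beta$ solves $dh''+qh'+(\mcn y_\beta/y_\beta)h=0$ for
some function $q$, so it has no negative local minimum. We have $h(L)>0$. Also
$\liminf_{x\to\infty}h\ge0$ by \eqref{e:tail}, because $A\ge0$ and $\eta\ge\beta$. Hence
$U\ge0$ on $[L,\infty)$, and $U>0$ there by uniqueness for \eqref{e:N}. At a first zero of
$U'$ in $(L,\infty)$ we would have $0\le dU''=-(1-U+V'')U<0$. So $U'<0$ on $[-L,\infty)$.

If $U'\ge0$ somewhere, then $U'$ attains a nonnegative global maximum at some $x_0<-L$. The
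function $z=U'(x_0)-U'\not\equiv0$ then has $\mcl z(x_0)=U'(x_0)\,(\mcl1)(x_0)\le0$. This
contradicts Lemma~\ref{l:mp}.
\end{proof}

\subsection{Point spectrum}

The next result treats pushed, pulled, and transition fronts together, and it is not
perturbative.

\begin{proposition}[No unstable eigenvalues]\label{p:point}
Let $U$ be a front with $U'<0$, $c\geq2\sqrt d$, and $0\le\delta\le d/c$. Let
$\mu<\beta<\eta$ or $\mu=\beta=\eta$, and let $u\in C^2(\R)$ with $\omega_\beta u$ bounded.
\begin{itemize}
\item[(a)] If $\mcl u=\lambda u$ with $\Re\lambda\ge0$, then $u$ is a multiple of $U'$.
\item[(b)] If $\omega_\beta U'$ is bounded, then $\mcl u\neq-U'$.
\end{itemize}
\end{proposition}

\begin{proof}
Integrating \eqref{e:tw} over $(x,\infty)$ gives $dU'+(c+V')U=\int_x^\infty U(1-U)>0$. As
$V'=K_\delta U'<0$, we get $d|U'|<cU$. So Lemma~\ref{l:mp} applies at every point. Note also
that $\delta\beta<\delta(\mu+\eta)=\delta c/d\le1$.

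Choose a smooth $\psi>0$ with $\psi=\sqrt{|x|}$ for $x\le-1$ and $\psi=y_\beta$ for $x\ge1$.
Then $u/\psi\to0$ at $\pm\infty$. Since $\psi'$ and $\psi''$ are bounded,
$\mcl\psi=(V''+1-2U)\psi+\rmO(1)\to-\infty$ as $x\to-\infty$. Next,
$|\psi'|+|\psi''|\le C\psi$, and $K_\delta\psi\le C\psi$ because $\delta\beta<1$. So
$(\mcl\psi-P(\partial_x)\psi)/\psi$ decays exponentially as $x\to\infty$. In
\eqref{e:barrier}, either $P(-\beta)<0$ or $P(-\beta)=P'(-\beta)=0$. Hence there is $L$ with
\[
\mcl\psi<0\qquad\text{for }|x|\ge L .
\]

Let $\phi=-U'>0$. In case (a), put $g=|u|$. In case (b), suppose that $\mcl u=\phi$. Taking
the real part and adding a multiple of $\phi$, we may assume that $u$ is real with $u(0)\ge0$,
and we put $g=u$. Suppose that a smooth function $Z$ of polynomial growth touches $g$ from
above at $x_0$, that is, $Z\ge g$ on $\R$ and $Z(x_0)=g(x_0)$. In case (a), multiply $u$ by a
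unimodular constant so that $u(x_0)\ge0$. In both cases Lemma~\ref{l:mp} applies to
$z=Z-\Re u$ and gives
\begin{equation}\label{e:touch}
\mcl Z(x_0)\ \ge\ \Re\mcl u(x_0)=
\begin{cases}(\Re\lambda)\,|u(x_0)|\ge0&\text{in case (a)},\\ \phi(x_0)>0&\text{in case (b)}.\end{cases}
\end{equation}

Let $s=\max_{[-L,L]}g/\phi\ge0$. If $g>s\phi$ somewhere, then $(g-s\phi)/\psi$ attains a
maximum $t>0$ at a point $x_0$ with $|x_0|>L$. Then $Z=s\phi+t\psi$ touches $g$ from above at
$x_0$, and $\mcl Z(x_0)=t\mcl\psi(x_0)<0$ contradicts \eqref{e:touch}. So $Z=s\phi$ touches
$g$ from above at some $x_0\in[-L,L]$, and $\mcl Z=0$.

In case (b) this contradicts \eqref{e:touch}. In case (a) with $\delta>0$, it forces equality
in Lemma~\ref{l:mp}. Then $\Re u=s\phi\ge|u|$, so $u=s\phi$. In case (a) with $\delta=0$, the
function $h=u/\phi$ solves $(d+U)h''+qh'=\lambda h$ with $q$ real and continuous, so
\[
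(d+U)(|h|^2)''+q(|h|^2)'=2(\Re\lambda)|h|^2+2(d+U)|h'|^2\ge0 .
\]
Since $|h|^2$ attains its maximum, it is constant by the strong maximum principle. Hence
$h'\equiv0$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}

\begin{proof}
Let $U$ be the critical front. Take $\bar\delta$ so small that the preceding results apply and
$\delta c\le d$; in particular $\delta\eta<1$. By Lemma~\ref{l:monotone}, $U$ and
$V=K_\delta U$ are decreasing and positive. They are continuous in $(d,\delta)$ in every
$C^k_b(\R)$, by Proposition~\ref{p:existence} and the continuity of $\mu_*$. The expansions
are those of Lemma~\ref{l:expansions}. By Proposition~\ref{p:critical}, the asymptotics
\eqref{e:tail} hold, and positivity gives $b>0$ when $A=0$. Applying $K_\delta$ gives the
corresponding asymptotics of $V$. It remains to identify the spectra. Eigenfunctions and
generalized eigenfunctions in $H^2_\beta$ are smooth with $\omega_\beta u$ bounded, so
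Proposition~\ref{p:point} applies to them.

\emph{Pushed fronts, $d<d_*(\delta)$.} Here $\mu<\eta$ and $U\sim be^{-\eta x}$. Let
$\beta\in(\mu,\eta)$. On the line $\Re\nu=-\beta$ we have $\Re P(\nu)\le P(-\beta)<0$. For
$\Re\lambda>\max\{-1,P(-\beta)\}$, the number $n$ in Lemma~\ref{l:fredholm} therefore equals
its value at $\lambda=0$, which is $1$. So this half-plane contains no essential spectrum.
Since $U'\in H^2_\beta$, Proposition~\ref{p:point} shows that $0$ is the only eigenvalue with
$\Re\lambda\ge0$, and that it is algebraically simple.

\emph{Pulled fronts, $d>d_*(\delta)$.} Here $\mu=\eta$, and the roots of $P(\nu)=\lambda$ are
$-\mu\pm\sqrt{\lambda/d}$. By Lemma~\ref{l:fredholm}, the essential spectrum on $L^2_\mu$
meets $\{\Re\lambda>-1\}$ in the segment $(-1,0]$. Since $a=A/d>0$, the function
$\omega_\mu U'$ is unbounded. By Proposition~\ref{p:point}(a), for $\Re\lambda\ge0$ the
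equation $\mcl u=\lambda u$ has no solution $u\ne0$ with $\omega_\mu u$ bounded.

\emph{The transition, $d=d_*(\delta)$.} By \eqref{e:disp},
$D_+=(d(\nu+\mu)^2-\lambda)(1-\delta^2\nu^2)$. At $(0,-\mu)$ we thus have
$D_+=\partial_\nu D_+=0$ and $\partial_\lambda D_+\,\partial_\nu^2D_+<0$. The two roots
$-\mu\pm\sqrt{\lambda/d}$ tend to $\pm\infty$ as $\lambda\to+\infty$, so they are pinched.
This is (T1). Lemma~\ref{l:fredholm} and \eqref{e:tail} with $A=0$ give (T2).

For (T3), Lemma~\ref{l:fredholm} gives index $1$ for $\beta\in(\gamma,\mu)$, where $n=0$, and
index $-1$ for $\beta$ slightly above $\mu$, where $n=2$. By Proposition~\ref{p:existence},
$\mcl$ is injective on $X$, so its kernel in $H^2_\gamma$ is spanned by $U'$. This function
lies in $H^2_\beta$ exactly when $\beta<\mu$. On $L^2_\mu$ the essential spectrum is as in the
pulled case, and Proposition~\ref{p:point}(a) excludes eigenvalues with $\Re\lambda\ge0$.

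Finally, the fronts $U_p$ with $p=(d,1/\sqrt d,\delta)$ form a smooth family for $d$ near
$d_*(\delta)$. By Lemma~\ref{l:tail} their coefficient is $a(d)=A(p)/d$, and
Proposition~\ref{p:critical} gives $a'(d_*)>0$. This is (T4).
\end{proof}

\end{document}
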